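\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremWONum}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\kk}{{\sf k}}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\cha}{char}
\DeclareMathOperator{\ess}{ess}

\title{Equations and Linear Sections of\\ Zero-dimensional Schemes in $\PP^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Z$ be an arbitrary zero-dimensional subscheme of $\PP^n$, in characteristic zero or at least $\deg Z$. This paper shows that if $Z$ meets each $r$-plane, $r\ge1$, in length at most $dr$, then its ideal is generated by forms of degree at most $d$. This solves a problem of Eisenbud and Koh, with no assumption that $Z$ be reduced, and the bound is sharp for every $d\ge2$ and every $r$. When $d=2$ the coordinate ring is Koszul. As an application, an irredundant annihilating scheme of this kind for a form of degree at least $2d$ is the unique shortest one. An example shows that Green's theorem on the higher syzygies of points does not extend to schemes.

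The main tool is an inequality for pairings with values in an inverse system. It implies that a density defined by the quotients of a finite algebra is superadditive under products of subspaces.\footnote{{\bf 2020 Mathematics Subject Classification}: Primary: 14N05; Secondary: 13D02, 13D40, 13E10, 14N07.\par
{\bf Keywords}: zero-dimensional scheme, degrees of generators, inverse system, Koszul algebra, cactus rank.}
\end{abstract}

\section{Introduction.}

We bound the degrees of the equations of a zero-dimensional scheme $Z\subset\PP^n$ over an algebraically closed field $\kk$ in terms of its linear sections. If $Z$ meets a line in length $d+1$, then each form of degree $d$ vanishing on $Z$ vanishes on the line, so the ideal $I_Z$ needs a generator of higher degree. The same happens when $Z$ contains $dr+1$ points of a rational normal curve in an $r$-plane. We therefore set
\begin{equation}\label{mu}
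\mu(Z)=\max\Big\{\frac{\deg(Z\cap L)}{\dim L}\ \Big|\ L\subset\PP^n\text{ linear},\ \dim L\ge1\Big\},
\end{equation}
where the intersections are scheme-theoretic. Our goal is to show that $I_Z$ is generated in degrees at most $\lceil\mu(Z)\rceil$, whatever the local rings of $Z$ may be.

For distinct points one usually obtains equations by distributing the points among $d$ hyperplanes. A scheme concentrated at one point cannot be distributed in this way, and it need not be a limit of distinct points (Example \ref{socletwo}). We work instead in the inverse system of $Z$. In Section \ref{dense} we prove an inequality for pairings with values in an inverse system (Lemma \ref{pairing}), and deduce an addition theorem for subspaces of a finite algebra (Theorem \ref{addition}). In Section \ref{equations} we apply both to the Artinian reductions of the coordinate ring of $Z$.

\subsection{Equations of finite sets and of finite schemes.}

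\subsubsection{Earlier work.}

R.~Treger showed that the ideal of at most $dn$ points in linearly general position in $\PP^n$ is generated in degrees at most $d$ \cite{Tr}. For $d=2$, G.~Kempf showed that the coordinate ring is Koszul \cite{Ke}; further Koszul criteria for points were given by A.~Conca, N.~V.~Trung and G.~Valla \cite{CTV}, and by A.~Polishchuk \cite{Po}.

D.~Eisenbud and J.~Koh replaced general position by the condition that no $dr+1$ of the points lie in an $r$-plane, that is, $\mu(Z)\le d$. Using J.~Edmonds' matroid partition theorem they showed that such a set is cut out scheme-theoretically by forms of degree $d$ \cite{EK}. This left the problem of whether these forms generate the ideal in degrees $d$ and above. For $d=2$ that is the first case of a conjecture of M.~Green and R.~Lazarsfeld on syzygies of points \cite{GL}, which Green proved by means of his linear syzygy theorem \cite{Gr}.

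Less is known for nonreduced schemes. D.~Eisenbud and J.~Harris extended Castelnuovo's bound on the Hilbert function to schemes in linearly general position \cite{EH}. U.~Nagel and B.~Trok proved Segre's regularity bound for fat points, again using matroids \cite{NT}. Recently H.~Dao and S.~Suresh-Babu obtained sharp Hilbert function bounds for distinct points from a linear form of Kneser's theorem \cite{DS}. They point out that their bound fails for the nonreduced scheme defined by R.~Stanley's Gorenstein algebra of Hilbert function $(1,13,12,13,1)$ \cite[Remark 3.16]{DS}.

Our substitute for Kneser's theorem has a combinatorial ancestor, B.~Kvarda's extension to lattice points of an inequality of H.~B.~Mann \cite{Kv}. The geometric step in its proof is the classical argument of H.~Hopf for bilinear maps without zero divisors \cite{Ho}.

\subsubsection{Main results and applications.}

The following statement combines Theorems \ref{main}, \ref{koszul} and \ref{unique}.

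\begin{theoremWONum}{\sc Equations of a zero-dimensional scheme.}
Let $Z\subset\PP^n$ be a zero-dimensional scheme of degree $s$, and assume $\cha\kk=0$ or $\cha\kk\ge s$. Let $d\ge2$ be an integer such that $\deg(Z\cap L)\le d\cdot\dim L$ for every linear subspace $L$ of positive dimension. Then
\begin{enumerate}[\rm(i)]
\item The ideal $I_Z$ is generated by forms of degree at most $d$.
\item If $d=2$, the homogeneous coordinate ring of $Z$ is Koszul.
\item If a form $F$ of degree at least $2d$ is annihilated by $I_Z$, and by the ideal of no proper subscheme of $Z$, then $Z$ is the only annihilating scheme of $F$ of degree at most $s$.
\end{enumerate}
\end{theoremWONum}

The substance of the theorem is the nonreduced case. Parts (i) and (iii) fail if a single $r$-plane is allowed to meet $Z$ in length $dr+1$ (Example \ref{rnc}). In Section \ref{further} we show that Green's theorem on the second syzygies of points is false for schemes. We also obtain Segre's regularity bound for cones, but we do not prove that bound for arbitrary schemes.

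\subsection{Notation and basic facts.}\label{notation}

We assume throughout that $s=\deg Z\ge2$, so $\mu(Z)\ge2$, and that $\cha\kk=0$ or $\cha\kk\ge s$. The assumption on the characteristic enters our main results only through Lemma \ref{pairing}. Dimensions of algebras and modules are taken over $\kk$. A product of subspaces is the span of the products of their elements.

Let $R=\kk[x_1,\dots,x_n,z]$, with coordinates chosen so that $Z$ misses the hyperplane $z=0$, and let $R'=\kk[x_1,\dots,x_n]$. We set
\[
A=R/(I_Z,z-1),\qquad V=\langle1,x_1,\dots,x_n\rangle\subset A,\qquad B=R/(I_Z,z)=R'/I'.
\]
Thus $Z=\Spec A$. Setting $z=1$ identifies $(R/I_Z)_j$ with $V^j$, so
\begin{equation}\label{gr}
H_Z(j)=\dim V^j,\qquad B_j=V^j/V^{j-1}.
\end{equation}
For a nonempty subscheme $Y=\Spec A/J$, the linear span $\langle Y\rangle$ has dimension $\dim\,(V+J)/J-1$. Since $z$ is a non-zero divisor on $R/I_Z$, the ideals $I_Z$ and $I'$ have the same graded Betti numbers, and $R/I_Z$ is Koszul if and only if $B$ is \cite{BF}. Recall that $B$ is \emph{Koszul} if $\kk$ has a linear free resolution over $B$.

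We write $\Gamma$ and $\Gamma'$ for the graded duals of $R$ and $R'$, with the contraction action $(h\circ F)(g)=F(hg)$. For a subspace $\Phi\subset\Gamma'_j$ we let
\[
\Ann_1\Phi=\{\ell\in R'_1\mid \ell\circ\Phi=0\},\qquad \ess\Phi=n-\dim\Ann_1\Phi .
\]
So $\ess\Phi$ is the number of essential variables of $\Phi$.

The \emph{inverse system} of a finite $\kk$-algebra $A$ is the $A$-module $\omega=A^*$. Its submodules are the spaces $J^\perp=(A/J)^*$, where $J$ is an ideal of $A$. For a finite $A$-module $M$ with dual $M^*$ we have the $A$-bilinear map
\begin{equation}\label{beta}
\beta:M\times M^*\longrightarrow\omega,\qquad\beta(m,m')(a)=m'(am).
\end{equation}
The map $\beta(m,\cdot)$ is the transpose of $a\mapsto am$. Hence
\begin{equation}\label{rank}
\dim\beta(m,M^*)=\dim Am.
\end{equation}

\section{Dense subspaces of a finite algebra.}\label{dense}

In this section $A$ is any commutative $\kk$-algebra of dimension $s$. We prove the basic inequality in Section \ref{pairings}, and apply it to products in Section \ref{products}.

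\begin{definition}\label{defdense}
\begin{enumerate}[(i)]
\item Let $\delta\ge0$ be a real number. A subspace $P\subset A$ containing $1$ is \emph{$\delta$-dense} if
\begin{equation}\label{dense1}
\dim\,(P+J)/J\ \ge\ \delta\dim A/J+1
\end{equation}
for every ideal $J$ with $P+J\ne A$. Equivalently, taking $\Omega=J^\perp$, each submodule $\Omega\subset\omega$ with $P^\perp\cap\Omega\neq0$ satisfies
\begin{equation}\label{dense2}
\dim(P^\perp\cap\Omega)\ \le\ (1-\delta)\dim\Omega-1 .
\end{equation}
\item Subspaces $U\subset M$ and $U'\subset M^*$ form a \emph{nondegenerate pair} if $\beta(u,U')\ne0$ for each nonzero $u\in U$, and $\beta(U,u')\neq0$ for each nonzero $u'\in U'$.
\end{enumerate}
\end{definition}

If $P$ is $\delta$-dense with $\delta\ge1$, then $P=A$, since otherwise \eqref{dense1} fails for $J=0$.

\begin{example}\label{standard}{\it Pairs in a quotient algebra.}
Let $\Phi\subset\omega$ be a nonzero subspace. Write $A\Phi=J^\perp$ and $M=A/J$, so $\Phi\subset M^*$. If $U\subset M$ is any subspace containing $1$, then $(U,\Phi)$ is nondegenerate. Indeed $\beta(u,\varphi)=u\varphi$, so $\beta(1,\varphi)=\varphi$. If $u\Phi=0$, then $u$ annihilates $A\Phi=M^*$, hence $u=0$.
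\end{example}

\subsection{Pairings with values in the inverse system.}\label{pairings}

\begin{lemma}\label{pairing}{\sc Pairing inequality.}
Let $P\subset A$ be $\delta$-dense, with $\delta\le1$. Let $M$ be a finite $A$-module, and let $U\subset M$, $U'\subset M^*$ be a nondegenerate pair with $\beta(U,U')\subset P^\perp$. Then
\begin{equation}\label{epairing}
\dim U+\dim U'\ \le\ (1-\delta)\dim M .
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $\dim M$. If one of $U,U'$ is zero then so is the other, and there is nothing to prove. Assume that $a=\dim U$ and $b=\dim U'$ are positive.

Suppose first that $\beta(u,u')=0$ for some nonzero $u\in U$ and $u'\in U'$. Set
\[
U_1=\{x\in U\mid\beta(x,u')=0\},\qquad M_1=AU_1,\qquad U_2'=U'\cap M_1^\perp .
\]
We have $u\in M_1$ and $u'\in U'_2$, so $0\ne M_1\ne M$. Since $\beta(M_1,u')=0$, we have $U\cap M_1=U_1$. We thus obtain two pairs,
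\[
U_1\subset M_1,\quad U'/U_2'\subset M_1^*;\qquad\qquad U/U_1\subset M/M_1,\quad U_2'\subset(M/M_1)^* ,
\]
whose values under $\beta$ again lie in $P^\perp$.

The first pair is nondegenerate: a nonzero element of $U_1$ pairs nontrivially with $U'$, and an element of $U'$ that pairs trivially with $U_1$ vanishes on $AU_1$, so lies in $U_2'$. The second pair is nondegenerate: an element of $U$ outside $U_1$ pairs nontrivially with $u'\in U_2'$, and a nonzero element of $U'_2$ pairs nontrivially with $U$. Adding the inequalities \eqref{epairing} for the two pairs gives \eqref{epairing} for $(U,U')$.

Suppose now that $\beta(u,u')\ne0$ for all nonzero $u\in U$ and $u'\in U'$. Then $\beta$ defines a morphism of projective spaces of lines,
\[
f:\PP(U)\times\PP(U')\longrightarrow\PP(\omega)=\PP^{s-1}.
\]
It is finite, since $f^*\mathcal O(1)=\mathcal O(1,1)$ is ample. In particular $a+b-2\le s-1$. The degree of $f$ onto its image divides the top self-intersection number $\binom{a+b-2}{a-1}$ of $\mathcal O(1,1)$, which is nonzero in $\kk$ by our assumption on the characteristic. So $f$ is separable onto its image, and its differential is injective at a general point $([u],[u'])$. This means that
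\[
T=\beta(u,U')+\beta(U,u')\subset P^\perp
\]
has dimension $a+b-1$.

The space $T$ lies in the submodule $\Omega=\beta(u,M^*)+\beta(M,u')$ of $\omega$. Since $\beta(Au,u')=\beta(u,Au')\subset\beta(u,M^*)$, the map $\beta(\cdot,u')$ induces a surjection from $M/Au$ onto $\Omega/\beta(u,M^*)$. By \eqref{rank},
\[
\dim\Omega\le\dim Au+\dim M/Au=\dim M .
\]
Now \eqref{dense2} gives $a+b-1\le(1-\delta)\dim\Omega-1\le(1-\delta)\dim M-1$.
\end{proof}

The whole span of $\beta(U,U')$ may generate a submodule longer than $M$. This is why the proof uses a tangent space to the image of $f$.

\subsection{Products of dense subspaces.}\label{products}

\begin{theorem}\label{addition}{\sc Addition of densities.}
If $P\subset A$ is $\delta$-dense and $Q\subset A$ is $\varepsilon$-dense, then $PQ$ is $(\delta+\varepsilon)$-dense.
\end{theorem}

\begin{proof}
We may assume $\delta<1$, since otherwise $PQ=A$. Let $\Omega\subset\omega$ be a submodule for which $\Phi=(PQ)^\perp\cap\Omega$ is nonzero. Write $A\Phi=J^\perp$ and $M=A/J$, and let $U$ be the image of $Q$ in $M$. The pair $(U,\Phi)$ is nondegenerate by Example \ref{standard}, and $\beta(U,\Phi)=Q\Phi\subset P^\perp$. By Lemma \ref{pairing},
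\[
\dim U+\dim\Phi\le(1-\delta)\dim M .
\]
Since $1\in P$, the space $\Phi$ vanishes on $U$. So $U\ne M$, and \eqref{dense1} gives $\dim U\ge\varepsilon\dim M+1$. Therefore
\[
\dim\Phi\le(1-\delta-\varepsilon)\dim M-1 .
\]
This forces $1-\delta-\varepsilon>0$. As $\dim M=\dim A\Phi\le\dim\Omega$, we obtain \eqref{dense2} for $PQ$.
\end{proof}

We return to the notation of Section \ref{notation}.

\begin{corollary}\label{powers}
Suppose $\mu(Z)\le\mu$. Then $V^j$ is $(j/\mu)$-dense for each $j\ge1$. In particular
\[
H_Z(j)\ge\min\{s,\ js/\mu+1\},
\]
and $V^j=A$ for $j\ge\mu$.
\end{corollary}

\begin{proof}
Let $J$ be an ideal with $V+J\ne A$, and let $Y=\Spec A/J$. Then $\deg Y\ge2$, so $r=\dim\langle Y\rangle\ge1$. Since $Y\subset Z\cap\langle Y\rangle$, we have $\deg Y\le\mu r$. Hence $\dim\,(V+J)/J=r+1\ge(\deg Y)/\mu+1$, and $V$ is $(1/\mu)$-dense. Theorem \ref{addition} and induction on $j$ complete the proof.
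\end{proof}

\section{When is $I_Z$ generated in degree $d$?}\label{equations}

Two examples delimit the result. The first shows that its hypothesis cannot be relaxed, and the second that it covers schemes which are not limits of distinct points. We then prove the three parts of the theorem in turn.

\begin{example}\label{rnc}{\it Points on a rational normal curve.}
Let $d\ge2$, and let $Z$ consist of $dr+1$ points on a rational normal curve $C\subset\PP^r$. A $t$-plane with $1\le t<r$ contains at most $t+1\le dt$ of them, so the inequality $\deg(Z\cap L)\le d\cdot\dim L$ fails only for $L=\PP^r$, and only by one. Each form of degree at most $d$ in $I_Z$ vanishes on $C$, so these forms do not generate $I_Z$.

Now choose $dr+1$ further points $Z'$ on $C$. The evaluations at the $2dr+2$ points of $Z\cup Z'$ span a space of dimension $2dr+1$ in $\Gamma_{2d}$, and any $2dr+1$ of them are independent. The linear relation among them gives a form of degree $2d$ that is annihilated by both $I_Z$ and $I_{Z'}$, and by the ideal of no proper subset of either.
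\end{example}

\begin{example}\label{socletwo}{\it Cones of socle degree two.}
Let $\Psi\subset\Gamma'_2$, and let $Z$ be the scheme concentrated at the origin whose inverse system is $\Gamma'_0\oplus\Gamma'_1\oplus\Psi$. Let $Y$ be a nonempty subscheme, with inverse system $\Omega$. Let $\Phi\subset\Psi$ be the space of quadratic parts of the elements of $\Omega$, and write $\dim(\Omega\cap\Gamma'_{\le1})=1+e$. Then
\begin{equation}\label{esocletwo}
\deg Y=1+e+\dim\Phi,\qquad\ess\Phi\le e\le\dim\langle Y\rangle .
\end{equation}
Hence $\mu(Z)=2$ as soon as $\ess\Phi>\dim\Phi$ for each nonzero subspace $\Phi\subset\Psi$. In characteristic zero this holds for a general net of quadrics in four variables, whose members have rank at least three. The resulting scheme, of local Hilbert function $(1,4,3)$, is not smoothable \cite{IE}.
\end{example}

\subsection{Generators of the ideal: main results.}

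Let $d$ be an integer with $\mu(Z)\le d$. By Corollary \ref{powers} and \eqref{gr}, we have $B_j=0$ for $j>d$, and $B_d=A/V^{d-1}$. So we may regard $B_d^*$ both as the subspace $(I'_d)^\perp$ of $\Gamma'_d$ and as the subspace $(V^{d-1})^\perp$ of $\omega$.

\begin{proposition}\label{variables}{\sc Essential variables in top degree.}
If $\mu(Z)\le d$, then each nonzero subspace $\Phi\subset B_d^*$ satisfies $\ess\Phi\ge\dim\Phi+1$.
\end{proposition}

\begin{proof}
Regard $\Phi$ as a subspace of $\omega$, and write $A\Phi=J^\perp$ and $M=A/J$. Let $\overline V$ be the image of $V$ in $M$, and let $U\subset\overline V$ be the image of $\kk\cdot1+\Ann_1\Phi$. Then
\begin{equation}\label{v1}
\dim\overline V\le\dim U+\ess\Phi .
\end{equation}

Let $\ell\in\Ann_1\Phi$, $\varphi\in\Phi$ and $g\in V^{d-1}$, and let $\overline g$ be the class of $g$ in $B_{d-1}$. We have $\varphi(\ell g)=(\ell\circ\varphi)(\overline g)=0$. Thus $U\Phi\subset(V^{d-1})^\perp$. The pair $(U,\Phi)$ is nondegenerate by Example \ref{standard}, and $V^{d-1}$ is $\frac{d-1}d$-dense by Corollary \ref{powers}. Lemma \ref{pairing} gives
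\begin{equation}\label{v2}
\dim U+\dim\Phi\le\tfrac1d\dim M .
\end{equation}

Since $d\ge2$, the space $\Phi$ vanishes on $\overline V$, so $\overline V\ne M$. As $V$ is $\frac1d$-dense,
\begin{equation}\label{v3}
\tfrac1d\dim M+1\le\dim\overline V .
\end{equation}
Adding \eqref{v1}, \eqref{v2} and \eqref{v3} gives the assertion.
\end{proof}

\begin{theorem}\label{main}{\sc Degrees of the generators.}
Let $Z\subset\PP^n$ be a zero-dimensional scheme of degree $s\ge2$, with $\cha\kk=0$ or $\cha\kk\ge s$. If $d$ is an integer with $\mu(Z)\le d$, then $I_Z$ is generated by forms of degree at most $d$.
\end{theorem}

\begin{proof}
It suffices to prove this for $I'$, and for that it suffices to show $R'_1I'_d=R'_{d+1}$. Otherwise there is a nonzero $F\in\Gamma'_{d+1}$ vanishing on $R'_1I'_d$. Then $\Phi=R'_1\circ F$ is a nonzero subspace of $(I'_d)^\perp=B_d^*$. A linear form that annihilates $F$ also annihilates $\Phi$. Therefore
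\[
\ess\Phi\le n-\dim\Ann_1\langle F\rangle=\dim\Phi ,
\]
which contradicts Proposition \ref{variables}.
\end{proof}

\subsection{The Koszul property.}

\begin{theorem}\label{koszul}{\sc Koszul coordinate rings.}
Under the hypotheses of Theorem \ref{main} with $d=2$, the ring $R/I_Z$ is Koszul.
\end{theorem}

\begin{proof}
We show that $B=B_0\oplus B_1\oplus B_2$ is Koszul, by applying Lemma \ref{pairing} to the algebra $B$, which also has dimension $s$.

First, $P=B_0\oplus B_1$ is $\frac12$-dense in $B$. Indeed, let $\Omega\subset B^*$ be a submodule for which $\Phi=P^\perp\cap\Omega=B_2^*\cap\Omega$ is nonzero. Then $\Omega$ contains $\Phi\oplus(B_1\circ\Phi)\oplus B_0^*$. The elements of $\Phi$ are symmetric bilinear forms on $B_1$, so $\dim(B_1\circ\Phi)=\ess\Phi$. By Proposition \ref{variables}, $\dim\Omega\ge2\dim\Phi+2$, which is \eqref{dense2}.

Let $\mathcal C$ be the class of finite graded $B$-modules $N=N_0\oplus N_1$ such that
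\begin{equation}\label{classC}
\dim N_1/B_1W\le\dim N_0/W\qquad\text{for every subspace }W\subset N_0 .
\end{equation}
Taking $W=N_0$ shows that such a module is generated in degree zero. Its minimal free cover is $G=B\otimes N_0\to N$, with kernel $K=K_1\oplus G_2$. We claim that $K(1)$ belongs to $\mathcal C$. Since $\kk$ belongs to $\mathcal C$, this will show that $\kk$ has a linear resolution.

Let $W\subset K_1$, and set $a=\dim K_1/W$ and $b=\dim G_2/B_1W$. We must show $b\le a$. Define
\[
W_0=\{g\in G_0\mid B_2g\subset B_1W\},\qquad M=G/(BW_0+BW).
\]
Then $M_0=N_0/W_0$ and $M_2=G_2/B_1W$. From the exact sequence
\[
K_1/W\longrightarrow M_1\longrightarrow N_1/B_1W_0\longrightarrow0
\]
and \eqref{classC} we obtain $\dim M_1\le a+\dim M_0$.

The subspaces $M_0\subset M$ and $M_2^*\subset M^*$ form a nondegenerate pair, by the definition of $W_0$ and because $M_2=B_2M_0$. Also $\beta(M_0,M_2^*)\subset B_2^*=P^\perp$. Lemma \ref{pairing} gives $\dim M_0+b\le\frac12\dim M$, that is, $\dim M_0+b\le\dim M_1$. Hence $b\le a$.
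\end{proof}

\subsection{Uniqueness of the annihilating scheme.}

A zero-dimensional scheme $Y$ is an \emph{annihilating scheme} of $F\in\Gamma_j$ if $I_Y\circ F=0$. The least degree of such a scheme is the \emph{cactus rank} of $F$. The method of recovering an annihilating scheme from one graded piece of $\Ann(F)$ is that of Iarrobino and Kanev \cite{IK}; for locally Gorenstein schemes see Cho and Iarrobino \cite{CI}. It needs a bound on the degrees of the generators, and Theorem \ref{main} supplies one.

\begin{theorem}\label{unique}{\sc A criterion for uniqueness.}
Assume the hypotheses of Theorem \ref{main}, and let $j\ge2d$. Suppose that $Z$ is an annihilating scheme of $F\in\Gamma_j$, and that no proper subscheme of $Z$ is one. Then $F$ has cactus rank $s$, and $Z$ is its only annihilating scheme of degree $s$.
\end{theorem}

\begin{proof}
The functional $F$ factors through the surjection $R_j\to V^j=A$, and so defines $\varphi\in\omega$. Write $A\varphi=J^\perp$. Then $\Spec A/J$ is an annihilating scheme of $F$, so $J=0$. Thus the bilinear form $(a,b)\mapsto\varphi(ab)$ on $A$ is nondegenerate. Since $V^{j-d}=A$, a form $h\in R_d$ annihilates $F$ if and only if its image in $A$ is zero. Hence $\Ann(F)_d=(I_Z)_d$, and this space has codimension $s$ in $R_d$.

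Let $Y$ be an annihilating scheme of degree at most $s$. Then $(I_Y)_d$ has codimension at most $s$ and lies in $\Ann(F)_d$. So $(I_Y)_d=(I_Z)_d$ and $\deg Y=s$. By Theorem \ref{main} the forms in $(I_Z)_d$ define $Z$. Therefore $Y\subset Z$, and $Y=Z$.
\end{proof}

\subsection{Higher syzygies, and Segre's bound.}\label{further}

Recall that $Z$ has property $N_2$ if $I_Z$ is generated by linear forms and quadrics, and has no minimal relation of degree greater than three among its generators. By Green's theorem \cite{Gr}, a set of at most $2n-1$ points of $\PP^n$ that fails $N_2$ contains at least $2r$ points in some $r$-plane that also fail $N_2$. This is false for schemes.

\begin{example}\label{N2}{\it A scheme of degree $11$ in $\PP^6$.}
Let $\cha\kk=0$, and identify $\Gamma'$ with $\kk[X_1,X_2,X_3,Y_1,Y_2,Y_3]$, on which $R'$ acts by differentiation. Let $Z$ be the scheme of Example \ref{socletwo} given by
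\[
\Psi=\langle q,\ X_iY_j-X_jY_i\ (1\le i<j\le3)\rangle,\qquad q=X_1^2+X_2^2+X_3^2 .
\]
Let $\Phi\subset\Psi$ be a nonzero subspace, and let $t$ be the dimension of its image in $\Psi/\langle q\rangle$. If $t=0$, then $\ess\Phi=3$. If $t=1$, the derivatives of $\Phi$ in the $Y$ variables span two forms in $X$, and its derivatives in the $X$ variables span two more modulo $X$. So $\ess\Phi\ge4$. If $t\ge2$, the same count gives $\ess\Phi=6$. In each case $\ess\Phi\ge\dim\Phi+2$. By \eqref{esocletwo}, a subscheme spanning an $r$-plane either has degree at most $2r-1$, or has degree $r+1$ and so satisfies $N_2$.

However, $Z$ fails $N_2$. By the Koszul complex, $\Tor_2^{R'}(B,\kk)_4$ is the cokernel of $\wedge^3R'_1\otimes B_1\to\wedge^2R'_1\otimes B_2$. Its dual is the space of closed differential $2$-forms with coefficients in $\Psi$. This space contains the nonzero form
\[
{\rm d}\Big(q\sum_iY_i\,{\rm d}X_i\Big)=q\sum_i{\rm d}Y_i\wedge{\rm d}X_i+2\sum_{i<j}(X_iY_j-X_jY_i)\,{\rm d}X_i\wedge{\rm d}X_j .
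\]
\end{example}

For the Hilbert function, as opposed to the generators, one expects that one more point can be allowed in each plane. The analogue for schemes of Segre's bound would say that
\begin{equation}\label{segre}
\deg(Z\cap L)\le d\cdot\dim L+1\ \text{ for all }L\quad\Longrightarrow\quad H_Z(d)=s .
\end{equation}
Corollary \ref{powers} gives this conclusion when all the inequalities with $\dim L\ge1$ are strict. We do not know whether \eqref{segre} holds for every scheme. We prove it for cones, using a linear form of G.~Petridis' argument on sumsets \cite{Pe}.

\begin{proposition}\label{cones}{\sc Segre's bound for cones.}
Let $Z=\Spec C\subset\mathbb A^n\subset\PP^n$, where $C$ is a graded Artinian quotient of $R'$. Then \eqref{segre} holds for all $d\ge1$, in any characteristic.
\end{proposition}

\begin{proof}
A graded quotient $D$ of $C$, with Hilbert function $(h_i)$, defines a subscheme of $Z$ spanning an $h_1$-plane. Also $H_Z(d)=s$ if and only if $C_{d+1}=0$. Assuming $C_{d+1}\ne0$, we must therefore find $D$ with $\dim D\ge dh_1+2$.

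Call a subspace $E\subset D_i$ \emph{contracting} if $\dim D_1E/D_1E'\le\dim E/E'$ for all $E'\subset E$. If $E$ is contracting, so is $gE$ for each form $g$, as one sees by taking preimages in $E$. If $E_1,E_2\subset D_i$ are contracting, so is their sum. Indeed, for any $E'\subset D_i$ the space $D_1(E'+E_1)/D_1E'$ is a quotient of $D_1E_1/D_1(E'\cap E_1)$, so its dimension is at most $\dim\,(E'+E_1)/E'$; one then adds $E_2$ in the same way. Hence all the spaces $D_jE$ are contracting when $E$ is, and their dimensions do not increase with $j$.

Take a graded Gorenstein quotient of $C$ of socle degree $d+1$. It has $h_d=h_1$. If $h_i\ge h_1$ for $1\le i\le d$, its dimension is at least $dh_1+2$, and we are done. Otherwise there are graded quotients of $C$ with $h_i<h_d$ for some $i$, $1\le i<d$. Let $D$ be one of least dimension, and let $i$ be any such index for $D$.

Suppose $h_{t+1}<h_t$ for some $t$ with $1\le t<i$. A minimal subspace $E\subset D_t$ with $\dim D_1E<\dim E$ is nonzero and contracting. So $\dim D_{i-t}E\ge\dim D_{d-t}E$, and $D/(E)$ still has $h_i<h_d$. This contradicts the choice of $D$. Thus $h_1\le h_i<h_d$. For the remaining indices $i\le d$ we have $h_i\ge h_d$. It follows that $\dim D\ge1+(d-1)h_1+h_d\ge dh_1+2$.
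\end{proof}

\end{document}
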